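# Universal Statistics of Transport in Multiterminal Disordered Films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the joint counting statistics of the charges collected by three or more contacts on a disordered metal film. For a simply connected film, we show that the statistics is fixed by the conductance matrix and the sheet conductance. When the contacts are wide compared with the gaps between them, we derive the generating function of all cumulants in closed form, with an exponentially small error. It is the sum of the known two-terminal terms and of a new function for each junction where three contacts meet. This function does not depend on the shape of the junction, and its expansion coefficients are odd values of the zeta function.

---

The current in a small conductor fluctuates even at zero temperature, because each electron is transmitted or reflected at random. In a disordered metal this shot noise is insensitive to the details of the sample, and its power is one third of the Poisson value [1]. A finer description is the probability distribution of the charge that passes in a time $t$. Levitov and Lesovik found that it is binomial for a single channel [2]. Lee, Levitov and Yakovets [3] averaged this result over the transmission coefficients of a long wire and obtained, for the characteristic function,

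$$
\overline{\log\chi(\lambda)}=Mg\,\operatorname{arcsinh}^2\sqrt{e^{i\lambda}-1}. \tag{1}
$$

Here $g$ is the conductance in units of $e^2/2\pi\hbar$, $M=eVt/2\pi\hbar$, and the bar is the sample average.

Later work showed that Eq. (1) is very general. Nazarov found the same distribution of transmission coefficients for a two-terminal conductor of any shape and dimension [4]. The formula extends to arbitrary occupations of the two reservoirs, and it also holds for the classical exclusion process [5–7]. These results have a common origin: with two terminals the problem reduces to a one-dimensional one.

With three or more terminals there is no such reduction. The second cumulants can be written as integrals over the conductor, and the correlation between two drains depends on its shape [8,9]. Nazarov and Bagrets gave circuit rules for all cumulants and solved them numerically for a star of three wires [10]. Bodineau and Derrida recently treated small distant contacts in three or more dimensions, where each contact acts separately [11]. The extension to more than two reservoirs is posed as a question in Ref. [7], and we know of no closed formula for a conductor that cannot be divided into one-dimensional pieces. The aim of this paper is to derive such a formula for a two-dimensional film.

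Let $Q_j$ be the charge, in units of $e$, that enters contact $j$. For long times we write

$$
\chi=\Big\langle \exp\Big(i\sum_j\lambda_jQ_j\Big)\Big\rangle,\qquad
\overline{\log\chi}=\frac{t}{2\pi\hbar}\int d\epsilon\,F . \tag{2}
$$

The function $F$ depends on the occupations $f_j$ of the contacts at energy $\epsilon$. For each pair of contacts we define

$$
\begin{aligned}
\omega_{jk}&=f_j(1-f_k)\big(e^{i(\lambda_k-\lambda_j)}-1\big)+f_k(1-f_j)\big(e^{i(\lambda_j-\lambda_k)}-1\big),\\
\phi_{jk}&=\operatorname{arcsinh}\sqrt{\omega_{jk}} .
\end{aligned} \tag{3}
$$

The film has a uniform sheet conductance $\sigma$, and $g_{jk}$ is the conductance between contacts $j$ and $k$, both in the units of $g$.

Suppose that the contacts cover the film except for a network of rectangular strips, each with a contact along each long side. At either end, a strip stops at the insulating rim or opens into a junction. A junction is a simply connected region of any shape where three strips meet, and the rest of its boundary lies on contacts. For any number of contacts, we show that

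$$
F=\sum_{j<k}g_{jk}\,\phi_{jk}^2+\sigma\sum_{\text{junctions }(jkl)}J(\phi_{jk},\phi_{kl},\phi_{lj})+R, \tag{4}
$$

where

$$
\begin{aligned}
J(x,y,z)&=\sum_{\pm,\pm}K(x\pm y\pm z)-K(2x)-K(2y)-K(2z),\\
K(x)&=\sum_{m=1}^\infty\Big(\sqrt{\pi^2m^2+x^2}-\pi m-\frac{x^2}{2\pi m}\Big).
\end{aligned} \tag{5}
$$

The remainder is exponentially small. Let $\ell$ be the smallest ratio of length to width among the strips, counted twice for a strip that stops at the rim. For each $\nu<\pi$, for large $\ell$ and for all sufficiently small complex $\lambda_j$,

$$
|R|\le C\sigma e^{-\nu\ell}. \tag{6}
$$

The constant $C$ and the range of $\lambda_j$ do not depend on the lengths of the strips or on the $f_j$. By Cauchy's inequality, a bound of the same form holds for every cumulant.

We also show that for any simply connected film with contacts on its rim, $F$ is determined by $\sigma$ and the $g_{jk}$. It follows that Eq. (4), with a single junction term, holds for every such three-terminal film, whatever its shape, once the smallest conductance $g_{\min}$ is large compared with $\sigma$. The bound (6) then holds with $\ell=2g_{\min}/\sigma$. In a two-terminal measurement both $J$ and $R$ vanish for any shape, and Eq. (4) returns to Eq. (1).

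A word on assumptions and sources is needed before the derivation. We consider elastic diffusive transport at leading order in the conductance and ignore spin. The only physical input is the known action (7) below. Brackets $\langle\!\langle\cdots\rangle\!\rangle$ denote sample averaged cumulants, and $\tau_{1,2,3}$ are the Pauli matrices. We use Pohlmeyer's reduction to the sinh-Gordon equation [12], in the form developed for classical strings [13,14]. The closest calculation is that of Janik and Wereszczyński [14], who treated a sphere with three punctures mapped to infinity in the hyperbolic plane. From them we take the idea that three ends fix both the stress tensor and the scattering data. Our boundary conditions are different, and we obtain the action by a different route.

We now derive Eq. (4). In the continuum limit of circuit theory [10,15], the Keldysh Green function is a complex unit vector $\mathbf n(\mathbf r)$, and

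$$
F=\frac{\sigma}{4}\int d^2r\,\mathcal E,\qquad \mathcal E=-(\nabla\mathbf n)^2,\qquad \nabla^2\mathbf n=\mathcal E\,\mathbf n . \tag{7}
$$

The normal derivative of $\mathbf n$ vanishes on the insulating rim, and on contact $j$

$$
\mathbf n_j\cdot\boldsymbol\tau=\begin{pmatrix}1-2f_j&-2f_je^{-i\lambda_j}\\-2(1-f_j)e^{i\lambda_j}&2f_j-1\end{pmatrix}. \tag{8}
$$

The relevant solution is the continuation of the one at $\lambda_j=0$. If $\mathbf n$ is parametrized as in Eq. (8) everywhere, Eq. (7) becomes the semiclassical action of Refs. [6,7], so our results apply to the exclusion process as well. Equation (8) gives $\mathbf n_j\cdot\mathbf n_k=\cosh d_{jk}$ with $d_{jk}=2\phi_{jk}$. When the $\mathbf n_j$ take only two values, the solution follows the geodesic between them at a rate set by the electrostatic potential. This gives $F=g\phi^2$, which is Eq. (1).

Let $h_j$ be the harmonic function that equals $1$ on contact $j$ and $0$ on the others, with no flux through the rim. Then $g_{jk}=-\sigma\int\nabla h_j\cdot\nabla h_k$, and therefore

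$$
F-\sum_{j<k}g_{jk}\phi_{jk}^2=\frac\sigma4\int d^2r\,I,\qquad
I=\mathcal E+\sum_{j<k}d_{jk}^2\,\nabla h_j\cdot\nabla h_k . \tag{9}
$$

In two dimensions all of these integrals are conformally invariant.

Consider first a simply connected film with $n$ contacts, labelled in order along its rim. Reflect it in the insulating arcs and then in the contacts. The result is the hyperelliptic surface whose branch points are the $2n$ ends of the contacts. For $j<n$, the forms $dh_j+i\,{*dh_j}$ extend to holomorphic differentials on it. A path from contact $n$ to contact $k$ and its mirror image make a cycle with period $2\delta_{jk}$. The cycle around contact $k$ has period $2i\int\nabla h_j\cdot\nabla h_k$. Hence the ratios $g_{jk}/\sigma$ fix the period matrix, the diagonal elements following from $\sum_kh_k=1$.

Thomae's formula expresses the cross ratios of the labelled branch points through theta constants of this matrix [16]. Two films with the same $g_{jk}/\sigma$ are therefore related by a conformal map, possibly combined with a reflection, and they have the same $F/\sigma$. This proves the statement about universality.

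Next we show that the junctions of a network contribute separately. At $\lambda_j=0$ the vectors (8) have the form $\mathbf n_*+f_j\mathbf k$ with $\mathbf k^2=\mathbf k\cdot\mathbf n_*=0$. A complex rotation about $\mathbf n_*$ multiplies $\mathbf k$ by an arbitrary factor and leaves $F$ unchanged. For small $\lambda_j$ we may thus take all $\mathbf n_j$ close to $\mathbf n_*$. We write $\mathbf n=(i\mathbf u,\sqrt{1+\mathbf u^2})$, with small boundary values $\mathbf u_j\in\mathbb C^2$.

Reflection in the rim doubles $F$, the conductances and the number of junctions, so we may assume that the whole boundary lies on contacts. By conformal invariance, we give the strips unit width and the junctions a metric that is smooth up to the boundary. Every point is then within a bounded distance of a contact. The Poincaré inequality holds uniformly in the strip lengths, and so the Dirichlet Green function decays exponentially at a uniform rate. With the Schauder estimates [17], this makes $\nabla^{-2}$ uniformly bounded from $C^{\alpha}$ to $C^{2,\alpha}$, whether the norms on unit cells are maximized or summed. The equation

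$$
\mathbf u=\sum_jh_j\mathbf u_j+\nabla^{-2}(\mathcal E\mathbf u) \tag{10}
$$

is therefore a contraction for small $\mathbf u_j$. Its small solution is unique, holomorphic in the $\mathbf u_j$, and real when they are real.

The same argument applies to one junction with three semi-infinite strips. It also applies to an infinite strip, where the solution is the geodesic and $I=0$. In a semi-infinite strip with longitudinal coordinate $\xi$, the deviation $v$ from the geodesic vanishes on both sides. It obeys the Laplace equation up to linear terms with small coefficients. Since the Green function of the strip decays as $e^{-\pi|\xi|}$, the tail $v$ and its derivatives are $O(e^{-\nu\xi})$ when the $\mathbf u_j$ are small enough. So $\Psi=\int I$ converges for an isolated junction and is holomorphic in its three boundary values.

We build an approximate solution on the network as follows. In each junction we use the isolated solution. In each strip we add to the geodesic the tails from its two ends, cutting each off over the last unit of length. We treat the $h_j$ in the same way. In a strip of length $L$, the product of the two tails and the parts cut off are $O(e^{-\nu L})$. The equations are thus satisfied up to $O(Le^{-\nu L})$ in the summed norm, and by the contraction the true solution differs by the same order. For the same reason, $I$ in the strip is the sum of its values for the two tails, with an integrated error of this order. Lowering $\nu$ slightly, we obtain

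$$
\int d^2r\,I=\sum_{\text{junctions}}\Psi+O(e^{-\nu\ell}). \tag{11}
$$

For one fixed junction whose strips stop at the rim after lengths $L_{jk}$, these estimates also give $g_{jk}/\sigma=L_{jk}+O(1)$. By Brouwer's theorem, every triple of sufficiently large ratios $g_{jk}/\sigma$ occurs in this family. Universality then carries Eq. (11) over to all simply connected three-terminal films.

It remains to prove that $\Psi=4J$. Both sides are holomorphic in the $\mathbf u_j$, so it suffices to take them real and in general position. Then $\mathbf u$ is a harmonic map into the hyperbolic plane of curvature $-1$. Its boundary values are the vertices of a small triangle with sides $d_{12},d_{23},d_{31}$. We denote the angles by $\alpha_j$ and the semiperimeter by $s$. We also set $a_1=s-d_{23}$ and cyclically, so that $a_j+a_k=d_{jk}$ and $a_1+a_2+a_3=s$.

Map the junction onto the upper half of the $p$ plane, with the strips $12$, $23$, $31$ ending at $0,1,\infty$. By Eq. (7), the differential $\Theta=4(\partial_p\mathbf n)^2dp^2$ is holomorphic. It is real on the contacts, and in each strip it tends to $d_{jk}^2$ times the square of the flat differential. Schwarz reflection then gives

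$$
\Theta=\frac{d_{12}^2(1-p)+d_{23}^2\,p-d_{31}^2\,p(1-p)}{\pi^2p^2(1-p)^2}\,dp^2 . \tag{12}
$$

The numerator has discriminant $-16\,s\,a_1a_2a_3<0$. So $\Theta$ is positive on the contacts and has one simple zero $p_0$ inside.

The coordinate $z=x+iy=\int_{p_0}^p\sqrt\Theta$ is defined up to sign. It makes the junction flat, except for a conical point of angle $3\pi$ at $p_0$. On each contact $y$ is constant, and we choose its sign so that $\partial_y$ is the outward normal. The three constants add in pairs to the strip widths, which in this coordinate are $d_{jk}$. Hence $y=a_j$ on contact $j$.

Represent tangent vectors of the hyperbolic plane by complex numbers in an orthonormal frame. The condition $\Theta=dz^2$ means that

$$
\partial_x\mathbf u=e^{i\vartheta}\sinh w,\qquad \partial_y\mathbf u=ie^{i\vartheta}\cosh w,\qquad \mathcal E=\cosh 2w, \tag{13}
$$

with real $w$ and $\vartheta$. Let $D$ be the covariant derivative. The equality of mixed derivatives and the equation of motion give $D_x\vartheta=-w_y$ and $D_y\vartheta=w_x$. The curl of $D\vartheta$ is minus the curvature times the Jacobian, so

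$$
\nabla^2w=\sinh w\cosh w . \tag{14}
$$

On the contacts $w=0$, and in the strips $w$ decays exponentially. In the same notation $\Theta=-4\,\partial_p\mathbf u\,\overline{\partial_{\bar p}\mathbf u}\,dp^2$, so exactly one of the two factors vanishes at the simple zero $p_0$. Reflecting the triangle if necessary, we take it to be the second. Since $e^{2w}=|\partial_p\mathbf u|/|\partial_{\bar p}\mathbf u|$, we have $w=-\frac13\log|z|$ near $p_0$, up to a smooth function of $p$.

The maximum principle for Eq. (14) gives $w\ge0$. Thus $w_y\le0$ on a contact, and the direction $\vartheta$ turns monotonically along it. Each side of the triangle is the zero set of a linear function of $\mathbf n$. This function obeys Eq. (7) with $\mathcal E\geq0$, so the maximum principle also keeps $\mathbf u$ inside the triangle. The direction therefore turns within the angle at the vertex, and on contact $j$

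$$
\int|w_y|\,dx\le\alpha_j<\pi . \tag{15}
$$

We reduce the action to the boundary by a Pohozaev identity [18]. With $\mathbf r=(x,y)$, the field

$$
\mathbf T=(\mathbf r\cdot\nabla w)\nabla w-\tfrac12\,\mathbf r\,\big[(\nabla w)^2+\sinh^2w\big]
$$

is single valued, and Eq. (14) gives $\nabla\cdot\mathbf T=-\sinh^2w$. Its outward flux is $\frac12a_j\int w_y^2\,dx$ through contact $j$ and zero at the far ends of the strips. On a small circle of radius $r$ around $p_0$, the flux density is $-1/(18r)$ and the length is $3\pi r$. Therefore

$$
W\equiv\int(\cosh2w-1)\,dx\,dy=\frac\pi3-\sum_ja_j\int_{\text{contact }j}w_y^2\,dx . \tag{16}
$$

The boundary integrals follow from integrability. Represent $\mathbf u$ as $U_0U_0^{T}$ with a smooth $U_0\in SL(2,\mathbb R)$. Split $U_0^{-1}dU_0$ into its antisymmetric part $B$ and its symmetric part $P$. For real $\kappa$ and $\gamma=\sqrt{1+\kappa^2}$, the connection $\mathcal A=B+\gamma P+i\kappa\,{*P}$ is smooth everywhere, including $p_0$. In the frame aligned with $\vartheta$ it reads

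$$
\begin{aligned}
2\mathcal A_x&=-iw_y\tau_2+\gamma\sinh w\,\tau_1-i\kappa\cosh w\,\tau_3,\\
2\mathcal A_y&=iw_x\tau_2+\gamma\cosh w\,\tau_3+i\kappa\sinh w\,\tau_1,
\end{aligned} \tag{17}
$$

and Eq. (14) shows that it is flat. We can thus solve $dU=U\mathcal A$ on the whole junction, with $U\in SL(2,\mathbb C)$. The matrix $X=UU^\dagger$ is a point of three-dimensional hyperbolic space, and it does not depend on the frame.

On a contact $\mathcal A_x$ is anti-Hermitian, so $X$ takes a constant value $X_j$ there. Far in a strip $\mathcal A_y\to\gamma\tau_3/2$. Crossing from contact $j$ to contact $k$ then gives $X_k=U[e^{-\gamma d_{jk}\tau_3}+o(1)]U^\dagger$, with $U$ taken on contact $j$. So $X_1,X_2,X_3$ form a hyperbolic triangle with sides $\gamma d_{jk}$. The two sides at $X_j$ leave it in the directions $-U\tau_3U^\dagger$, evaluated at the two ends of the contact.

Along the contact, the rows of $U$ obey the Zakharov–Shabat equations [19]

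$$
\psi_1'=-\tfrac{i\kappa}{2}\psi_1+q\psi_2,\qquad \psi_2'=\tfrac{i\kappa}{2}\psi_2-q\psi_1,\qquad q=\tfrac12w_y . \tag{18}
$$

Take the solution that behaves as $(e^{-i\kappa x/2},0)$ at $x\to-\infty$, and let $A_j(\kappa)$ be the limit of $e^{i\kappa x/2}\psi_1$ at $x\to+\infty$. The transfer matrix $S$ of Eq. (18) lies in $SU(2)$. The cosine of the angle at $X_j$ is the limit of $\frac12\operatorname{tr}(\tau_3S\tau_3S^\dagger)$, which is $2|A_j|^2-1$. The half-angle formula of hyperbolic trigonometry now gives

$$
|A_j(\kappa)|^2=\frac{\sinh\gamma s\,\sinh\gamma a_j}{\sinh\gamma d_{jk}\,\sinh\gamma d_{jl}}
=\frac{(1-e^{-2\gamma s})(1-e^{-2\gamma a_j})}{(1-e^{-2\gamma d_{jk}})(1-e^{-2\gamma d_{jl}})} . \tag{19}
$$

The function $A_j$ has no zeros in the upper half plane, by the criterion of Klaus and Shaw [20]. Indeed, the ratio $\rho=\psi_2/\psi_1$ obeys $\rho'=i\kappa\rho-q(1+\rho^2)$. For $\operatorname{Im}\kappa\ge0$ this implies $|\rho|'\le|q|(1+|\rho|^2)$, and Eq. (15) gives $|\rho|\le\tan(\alpha_j/2)$. So $\log A_j=\int q\rho\,dx$ is analytic there. At large $\kappa$ it equals $(i\kappa)^{-1}\int q^2dx+O(\kappa^{-2})$. Closing the contour, we obtain the trace formula

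$$
\int_{\text{contact }j}w_y^2\,dx=-\frac2\pi\int_{-\infty}^\infty d\kappa\,\log|A_j(\kappa)|^2 . \tag{20}
$$

For a function $f$, write $\mathcal D[f]=f(s)+\sum_jf(a_j)-\sum_{j<k}f(d_{jk})$. Equations (16), (19) and (20) combine into

$$
W=\frac\pi3+\frac2\pi\mathcal D[\Lambda],\qquad
\Lambda(x)=\int_{-\infty}^\infty dk\,\log\Big(1-e^{-2\sqrt{k^2+x^2}}\Big). \tag{21}
$$

For some constant $c$,

$$
\Lambda(x)=-\frac{\pi^2}6+\pi x+x^2\log x+cx^2+2\pi K(x). \tag{22}
$$

To verify this, note that the two sides agree at $x=0$. By the partial fraction expansion of $\coth$, they also have the same second derivative with respect to $x^2$, namely $\frac1{2x^2}-\frac\pi4\sum_{m\in\mathbb Z}(x^2+\pi^2m^2)^{-3/2}$. Now $\mathcal D[1]=1$, $\mathcal D[x]=\mathcal D[x^2]=0$ and $\mathcal D[K]=J$. The constant from the conical point cancels, and

$$
W=4J+\frac2\pi\mathcal D[x^2\log x]. \tag{23}
$$

To finish, multiply all $d_{jk}$ by $\varepsilon$. The difference $\Psi-W$ is the integral of $|\Theta|+\sum_{j<k}d_{jk}^2\nabla h_j\cdot\nabla h_k$, which by Eq. (12) scales as $\varepsilon^2$. So does $\mathcal D[x^2\log x]$, because $\mathcal D[x^2]=0$. Thus $\Psi-4J$ is exactly proportional to $\varepsilon^2$. On the other hand, $J=O(\varepsilon^4)$. Also $\Psi=o(\varepsilon^2)$, since the terms of $I$ quadratic in the $\mathbf u_j$ cancel by Eq. (10) and $\sum_j\nabla h_j=0$. Hence $\Psi=4J$, and with Eqs. (9) and (11) this proves Eqs. (4)–(6).

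The result can be checked without integrability. Place contact 1 on one side of an infinite unit strip, and contacts 2 and 3 on the two halves of the other side. Let $d_{12}=d_{13}=d$, and let $d_{23}=\delta$ be small. The displacement normal to the geodesic obeys $\nabla^2v=d^2v$, with $v=\pm\delta/2$ on the divided side. With $N(x)=x\coth x$, a Fourier transform gives, to order $\delta^2$,

$$
\begin{aligned}
\Psi&=\delta^2\int\frac{dk}{2\pi k^2}\Big[N\big(\sqrt{k^2+d^2}\big)-N(d)-N(k)+1\Big]\\
&=\delta^2\sum_{m\ge1}\Big[\frac{\pi^2m^2}{(\pi^2m^2+d^2)^{3/2}}-\frac1{\pi m}\Big]=\delta^2K''(d).
\end{aligned} \tag{24}
$$

This agrees with $4J$ and tests every Taylor coefficient of $K$.

We turn to the cumulants. Take a three-terminal film at zero temperature, with contact 1 at voltage $V$ and contacts 2 and 3 grounded. Then $\overline{\log\chi}=MF$ and $\phi_{23}=0$. Put $Y_j=\operatorname{arcsinh}^2\sqrt{e^{i\lambda_j}-1}$ and $c_k=\zeta(k)/\pi^k$. Since $K=-\frac18c_3x^4+\frac1{16}c_5x^6-\frac5{128}c_7x^8+\cdots$, we find

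$$
J=(Y_2-Y_3)^2\Big[\tfrac32c_3-\tfrac{15}4c_5(Y_2+Y_3)+\tfrac{35}{32}c_7\big(9Y_2^2+14Y_2Y_3+9Y_3^2\big)+\cdots\Big]. \tag{25}
$$

The mixed cumulants come from this term alone. Up to the exponentially small remainder,

$$
\begin{aligned}
\langle\!\langle Q_2Q_3\rangle\!\rangle&=-3c_3\,\sigma M&&\approx-0.1163\,\sigma M,\\
\langle\!\langle Q_2^2Q_3\rangle\!\rangle&=\big(-c_3+\tfrac{15}2c_5\big)\sigma M&&\approx-0.0134\,\sigma M,\\
\langle\!\langle Q_2^3Q_3\rangle\!\rangle&=\big(-\tfrac15c_3+\tfrac{15}2c_5-\tfrac{105}4c_7\big)\sigma M&&\approx0.0089\,\sigma M,\\
\langle\!\langle Q_2^2Q_3^2\rangle\!\rangle&=\big(-\tfrac13c_3+5c_5-\tfrac{175}4c_7\big)\sigma M&&\approx-0.0106\,\sigma M .
\end{aligned} \tag{26}
$$

They depend neither on the conductances nor on the shape of the film. The noise in one drain is $\langle\!\langle Q_2^2\rangle\!\rangle=(g_{12}/3+3c_3\sigma)M$, while the total charge $Q_2+Q_3$ obeys Eq. (1).

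The first line of Eq. (26) can be compared with the Boltzmann–Langevin expression $2\sigma M\int h_1(1-h_1)\nabla h_2\cdot\nabla h_3$ of Ref. [9]. In the divided strip, a Fourier transform reduces this to

$$
-\frac{\sigma M}{\pi}\int_{-\infty}^{\infty}dk\,\Big(\frac{\coth^2k}{2k^2}-\frac{\coth k}{2k^3}-\frac1{6k^2}\Big),
$$

and the residues at $k=i\pi m$ sum to $-3c_3\sigma M$. Neither of the simple circuits reproduces this value. A triangle of three wires gives no correlation between the drains. A symmetric star with mutual conductances $g$ gives $-\frac29gM$ [10], which is correct in the opposite limit $g\ll\sigma$. Equation (26) shows that the correlation saturates when the contacts become wide.

Some questions remain outside our calculation. We have no closed form for a three-terminal film with $g_{\min}\lesssim\sigma$, or for a junction of four or more strips. The bound (6) controls each cumulant, but we have not extended it to the far tails of the distribution. Weak localization and sample to sample variations are of higher order in the inverse conductance and are not included.

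To summarize, we have extended the universal counting statistics of a two-terminal disordered conductor to films with several contacts. For a simply connected film, the conductance matrix and the sheet conductance determine all cumulants. For wide contacts, the generating function is a two-terminal term for each pair of contacts plus the function (5) for each junction. In a beam splitter, this function carries all correlations between the drains, starting with the value $-3\zeta(3)\sigma M/\pi^3$ for their covariance.

---

**References**

[1] C. W. J. Beenakker and M. Büttiker, Phys. Rev. B **46**, 1889 (1992); K. E. Nagaev, Phys. Lett. A **169**, 103 (1992).

[2] L. S. Levitov and G. B. Lesovik, JETP Lett. **58**, 230 (1993).

[3] H. Lee, L. S. Levitov, and A. Yu. Yakovets, Phys. Rev. B **51**, 4079 (1995); cond-mat/9403009.

[4] Yu. V. Nazarov, Phys. Rev. Lett. **73**, 134 (1994).

[5] B. Derrida, B. Douçot, and P.-E. Roche, J. Stat. Phys. **115**, 717 (2004).

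[6] A. N. Jordan, E. V. Sukhorukov, and S. Pilgram, J. Math. Phys. **45**, 4386 (2004).

[7] E. Akkermans, T. Bodineau, B. Derrida, and O. Shpielberg, EPL **103**, 20001 (2013).

[8] Ya. M. Blanter and M. Büttiker, Phys. Rev. B **56**, 2127 (1997).

[9] E. V. Sukhorukov and D. Loss, Phys. Rev. B **59**, 13054 (1999).

[10] Yu. V. Nazarov and D. A. Bagrets, Phys. Rev. Lett. **88**, 196801 (2002).

[11] T. Bodineau and B. Derrida, arXiv:2605.01900 (2026).

[12] K. Pohlmeyer, Commun. Math. Phys. **46**, 207 (1976).

[13] L. F. Alday and J. Maldacena, J. High Energy Phys. 11 (2009) 082.

[14] R. A. Janik and A. Wereszczyński, J. High Energy Phys. 12 (2011) 095; arXiv:1109.6262.

[15] Yu. V. Nazarov, Ann. Phys. (Leipzig) **8**, SI-193 (1999).

[16] D. Mumford, *Tata Lectures on Theta II* (Birkhäuser, Boston, 1984), Chap. IIIa, Sec. 8.

[17] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, Berlin, 1983), Chap. 6.

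[18] S. I. Pohozaev, Sov. Math. Dokl. **6**, 1408 (1965).

[19] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[20] M. Klaus and J. K. Shaw, SIAM J. Math. Anal. **34**, 759 (2003).
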